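\documentclass[a4paper,oneside]{amsart}
\usepackage[left=3cm,right=3cm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\pra}{\mathsf{PRA}}
\newcommand{\Pra}{\mathsf{PRA}^2}
\newcommand{\ido}{\mathrm{I}\Delta_1}
\newcommand{\idz}{\mathrm{I}\Delta_0}
\newcommand{\iso}{\mathrm{I}\Sigma_1}
\newcommand{\bso}{\mathrm{B}\Sigma_1}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}^2}
\newcommand{\LL}{\mathcal{L}}
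\newcommand{\FF}{\mathbb{F}}
\newcommand{\hyp}{(\mathrm{H})}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Paris's problem on $\Delta_1$-induction]{Paris's problem on $\Delta_1$-induction\\ and the primitive recursive threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paris asked whether $\Delta_1$-induction implies $\Sigma_1$-collection. By a theorem of Slaman it does over any base with exponentiation, such as $\pra$ or $\Pra$. We prove that the implication fails when primitive recursion is restricted to bounded recursion. In particular, it fails for the second-order schemes without exponentiation. We also find exactly how much exponentiation is needed: over the true $\Pi_1$ theory of bounded recursion, totality of $x^{s(x)}$ restores the implication if, and only if, the inverse of $s$ has a primitive recursive bound. This shows that a theorem of Thapen is optimal. In the ordinary language of arithmetic we answer Paris's question negatively under a complexity hypothesis. The hypothesis holds if the $\Delta_0$ hierarchy collapses, and it also holds if some explicit search problem needs exponential time.
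\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every classification in reverse mathematics is made over a base theory, and it cannot detect the resources that this theory gives away. The usual base $\rca$ gives away unbounded search. To measure the use of such search, Bazhenov, Fiori-Carones, Liu, and Melnikov~\cite{BFLM} work over $\Pra$, a second-order version of primitive recursive arithmetic. Below $\rca$, principles that are normally interchangeable come apart. The weakest of the logical principles that they place above $\Pra$ is \emph{$\Delta_1$-induction}, $\ido$: induction holds for every property that can be decided by a terminating search.

Another basic principle about search is \emph{$\Sigma_1$-collection}, $\bso$: finitely many terminating searches have a common bound. By a result of Gandy, $\bso$ is equivalent to the least number principle for $\Delta_1$ properties, and so it implies $\ido$; see \cite[Section I.2]{HP}. Paris asked whether the converse holds, at this level and at the higher ones. The question appears in the problem list of Clote and Kraj\'{\i}\v{c}ek~\cite{CK}.

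Slaman~\cite{Slaman} proved that $\mathrm{I}\Delta_n$ implies $\mathrm{B}\Sigma_n$ for $n\geq 2$, and that $\ido+\exp$ implies $\bso$. His theorem is now a standard tool. For instance, \cite[Section 2]{BFLM} uses it to separate the induction schemes over $\pra$. Thapen~\cite{Thapen} showed that very little exponentiation is required. It is enough that $x^y$ exists for some $y$ such that $x$ is below a fixed primitive recursive function of $y$. The general case has remained open. To our knowledge, the two schemes had not been separated in any extension of the language either, not even by set parameters.

\medskip

The purpose of this paper is to show that some exponentiation is necessary, and that primitive recursion marks the exact boundary. We replace the primitive recursive functions by Grzegorczyk's class $\EE$, which is generated from $+$ and $\times$ by \emph{bounded} recursion. Over this base $\ido$ does not imply $\bso$, even with all true $\Pi_1$ sentences added. Thus, for decidable properties, induction is strictly weaker than the least number principle. The results are summarised in Table~\ref{tab}.

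\begin{table}[h]
\small
\begin{tabular}{lcl}
\hline
Base & $\ido\Rightarrow\bso$ & \\
\hline
with $\exp$, e.g., $\pra$ or $\Pra$ & yes & Slaman \cite{Slaman}\\
$x^{s(x)}$ total, $x\le p(s(x))$ for a primitive recursive $p$ & yes & Thapen \cite{Thapen}\\
$\EE$ and $x^{s(x)}$ total, for any other non-decreasing $s\in\EE$ & no & Theorem~\ref{thm:main}\\
$\Pra$ restricted to bounded recursion & no & Corollary~\ref{cor:second}\\
ordinary language of arithmetic, assuming $\hyp$ & no & Theorem~\ref{thm:pure}\\
\hline
\end{tabular}
\medskip
\caption{Only the last line depends on an unproved hypothesis.}\label{tab}
\end{table}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:positive} gives a short proof of the results of Slaman and Thapen in the form that we need.

Section~\ref{sec:main} contains the main theorem. Models in which collection fails because every element has a short name go back to Paris and Kirby~\cite{PK}. Their use without exponentiation, given a suitable truth definition, is studied by Adamowicz, Ko{\l}odziejczyk, and Paris~\cite{AKP}. The new point is that an instance of $\ido$ can be satisfied by adjoining an element that carries very little information. All instances can therefore be satisfied while the names stay short.

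In Section~\ref{sec:pure} we turn to the language with only $+$ and $\times$, in which Paris posed the problem. We do not settle this case unconditionally. Any model of $\ido+\neg\bso$ satisfies $\idz+\neg\exp+\neg\bso$, and the consistency of the latter theory is an open problem of Wilkie and Paris~\cite{WP,AKP}. We obtain a negative answer from a hypothesis $\hyp$. It says that some bounded search cannot be made more than a constant factor faster by extra quantifiers and advice. The proof is a different construction, which needs no truth definition for $\Delta_0$-formulae. We also show that a strong enough speed-up would give a \emph{positive} answer over the true $\Pi_1$ sentences, so some lower bound of this kind is unavoidable. Section~\ref{sec:que} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bases}
We write $\omega$ for the standard numbers and $\la\cdot,\cdot\ra$ for Cantor's pairing function, iterated for longer tuples. Logarithms are binary. A function on $\omega$ is \emph{rudimentary} if it is polynomially bounded and its graph is $\Delta_0$ in the language $\{0,1,+,\times,<\}$. Let $\RR$ be the class of these functions. We freely use that $z=x^y$ is a $\Delta_0$ relation, and that there is a $\Delta_0$ coding of sequences in which the length of a code is proportional to the total length of the entries \cite[Section V.3]{HP}.

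\begin{definition}
A \emph{base} is a countable class $\CC\supseteq\RR$ of polynomially bounded functions that is closed under composition and bounded minimisation. Its language has a symbol for each member of $\CC$, and $T_\CC$ is the set of true $\Pi_1$ sentences of this language.
\end{definition}

The theory $T_\CC$ contains $\mathsf{PA}^-$ and proves $\idz$. When $\CC=\RR$, the new symbols can be eliminated from $\Delta_0$-formulae, so we regard $T_\RR$ as a theory in the ordinary language of arithmetic.

\begin{definition}
A function $U\in\CC$ is \emph{universal} for $\CC$ if for every unary $g\in\CC$ there is $e\in\omega$ such that $U(e,x,y)=g(x)$ whenever $y\geq (x+2)^e$.
\end{definition}

\begin{lemma}\label{lem:univ}
$\EE$ is a base with a universal function.
\end{lemma}
\begin{proof}
By Ritchie's theorem~\cite{Ritchie}, $\EE$ consists of the functions computable in linear space, output included. In particular, it is a base. To compute $U(\la m,c\ra,x,y)$, simulate the $m$th machine on $x$ using $\log (y+2)$ cells, and return $0$ if the simulation loops or runs out of space. This takes linear space. If the $m$th machine computes $g$ in linear space, then $e=\la m,c\ra$ works for any large enough $c$.
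\end{proof}

\subsection{Induction and collection}
As in \cite{HP,Slaman}, a $\Sigma_1$-formula has the form $\exists y\,\varphi$ with $\varphi\in\Delta_0$. Parameters are allowed, and both schemes below include $\idz$. The scheme $\bso$ is
\[
\forall x<a\,\exists y\,\theta(x,y)\rightarrow\exists b\,\forall x<a\,\exists y\le b\,\theta(x,y)\qquad(\theta\in\Delta_0).
\]
An \emph{instance} is a triple $(\varphi,\psi,b)$, where $\varphi(x,y)$ and $\psi(x,y)$ are $\Delta_0$-formulae with parameters and $b>0$. It \emph{fails} in a model $M$ if the set $X$ defined in $M$ by $\exists y\,\varphi$ is the complement of the set defined by $\exists y\,\psi$, contains $0$, is closed under successor, and does not contain $b$. The scheme $\ido$ says that no instance fails.

\subsection{Hulls}
Given a base $\CC$, fix an $\aleph_1$-saturated elementary extension $N$ of $(\omega,\CC)$. All counting in our constructions is done inside $N$. The \emph{hull} of a subset of $N$ is its closure under $\CC$.

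\begin{lemma}\label{lem:hull}
Every hull is a $\Delta_0$-elementary substructure of $N$, and hence a model of $T_\CC$.
\end{lemma}
\begin{proof}
By induction on formulae, $\CC$ contains the characteristic function of each $\Delta_0$-formula, and the function giving its least witness below a bound. Apply the Tarski--Vaught test.
\end{proof}

\section{What $\Delta_1$-induction can do}\label{sec:positive}

The results of this section are essentially those of Slaman~\cite{Slaman} and Thapen~\cite{Thapen}. We include the proofs, which work in any language.

\begin{proposition}\label{prop:cut}
Let $M\vDash\ido$, and suppose that collection fails in $M$ on the interval $[0,a)$. Put $I=\{i\in M: a^i\text{ exists}\}$. Then $a\notin I$ and $(I,+,\times)\vDash\iso$.
\end{proposition}
\begin{proof}
Let $f$ be an unbounded function on $[0,a)$ with a $\Delta_0$ graph, obtained by taking least witnesses. Note that $I$ is an initial segment closed under addition. Fix $k\in I$ with $0<k\le a$.

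\smallskip
\emph{Step 1. Suppose that $\sigma(y)$ is a $\Delta_0$-definable sequence of at most $k$ numbers below $a$, and that $\sigma(y')$ extends $\sigma(y)$ for $y'\ge y$. Then some sequence $c$ of $k$ numbers below $a$ extends every $\sigma(y)$.}

The numbers whose $k$-digit expansion in base $a$ begins with $\sigma(y)$ form an interval $[u(y),v(y)]$. These intervals are nested. Suppose that they have no common point. Then the complement of $X=\{x:\exists y\; x<u(y)\}$ is $\{x:\exists y\; x>v(y)\}$, so $0\in X$ and $a^k\notin X$. If $x<u(y)$, then $x+1\le v(y')$ for all $y'$, and so $x+1\in X$. This contradicts $\ido$.

\smallskip
\emph{Step 2. Every total function $g$ on $[0,k)$ with a $\Delta_0$ graph is bounded.}

Let $\sigma(y)$ list the $l<k$ with $g(l)\le y$, in the lexicographic order of the pairs $(g(l),l)$. This list exists by $\idz$, because its code is bounded by $a^k$. Take $c$ from Step 1, and let $m$ be largest such that $c_0,\dots,c_{m-1}$ are distinct and below $k$. Every $\sigma(y)$ has length at most $m$. For $y=g(c_{m-1})$ the list $\sigma(y)$ contains $c_{m-1}$, so it has length $m$ and never grows again. Hence $y$ bounds $g$.

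In particular $a\notin I$, so the restriction $k\le a$ is automatic.

\smallskip
\emph{Step 3. Every partial function $g$ on $[0,k)$ with a $\Delta_0$ graph is bounded.}

Form the same list, but replace each entry $l$ by the least $x<a$ with $f(x)>g(l)$. Take $c$ from Step 1. By Step 2, the values $f(c_0),\dots,f(c_{k-1})$ have a common bound. It also bounds $g$.

\smallskip
By Step 3, every $\Sigma_1$-definable subset of $[0,k)$ is $\Delta_0$-definable. So induction for $\Sigma_1$-formulae of $M$ holds up to each element of $I$. Applying it to the formula `$a^{lk}$ exists', we see that $I$ is closed under multiplication. Finally, $I$ is $\Sigma_1$-definable, so a $\Sigma_1$-formula relativised to $I$ is $\Sigma_1$ in $M$. Thus $I\vDash\iso$.
\end{proof}

\begin{definition}
A function $s\colon\omega\to\omega$ has a \emph{primitive recursively bounded inverse} if there is a primitive recursive $p$ such that $x\le p(s(x))$ for all $x$.
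\end{definition}

\begin{corollary}\label{cor:cut}
Let $M$, $a$, and $I$ be as above, and assume $M\vDash T_\CC$. If $s\in\CC$ has a primitive recursively bounded inverse, then $s(a)\notin I$.
\end{corollary}
\begin{proof}
Choose $\pi\in\Delta_0$ such that $\exists w\,\pi(u,z,w)$ defines $p(u)=z$ and $\iso\vdash\forall u\,\exists z\,\exists w\,\pi$. The sentence $\forall x,z,w\,(\pi(s(x),z,w)\rightarrow x\le z)$ belongs to $T_\CC$. If $s(a)\in I$, then $\pi(s(a),z,w)$ holds for some $z,w\in I$. Hence $a\in I$, a contradiction.
\end{proof}

\section{The primitive recursive threshold}\label{sec:main}

\subsection{The main result}
Let $\exp_s$ be the sentence $\forall x\,\exists z\,(z=x^{s(x)})$.

\begin{theorem}\label{thm:main}
Let $\CC$ be a base with a universal function, for example $\EE$, and let $s\in\CC$ be non-decreasing. The following are equivalent:
\begin{enumerate}
\item $T_\CC+\exp_s+\ido\vdash\bso$;
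\item $s$ has a primitive recursively bounded inverse.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2\Rightarrow1)$ follows from Corollary~\ref{cor:cut}, since $\exp_s$ gives $s(a)\in I$. Assume now that (2) is false. We build a hull $M$ satisfying $\exp_s+\ido+\neg\bso$.

\medskip
\noindent\emph{The idea.} We generate $M$ from $a=2^n$, some powers of $a$, and a sequence of parameters having at most $n/4$ bits in total. Then every element has a short name, and collection fails. To satisfy an instance of $\ido$, we watch the shortest gap from a point known to be in $X$ to a later point known to be out. It cannot shrink by a large factor too often, so there is a long period of the search in which it shrinks only a little. We arrange for $M$ to end within this period. A point refuting the failure of the instance can then be located in the gap with few bits. The periods are managed as in the indicator arguments of Kirby and Paris~\cite{KP}.

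\medskip
\noindent\emph{The choice of $a$.} For $j\ge2$, let $F_0(j)=j^2$, and let $F_{r+1}(j)$ be the result of applying $F_r$ to $j$ exactly $j^2+1$ times. Put $G_r(j)=2^{F_r(j)^2}$. Each $G_r$ is primitive recursive. As (2) is false, for every $r$ there is $x$ with $x>G_r(s(x)+r+2)$. For $j=s(x)+r+2$ we get $j>r$ and $s(G_r(j))\le s(x)\le j$.

By elementarity, there are nonstandard $r,j_0\in N$ with $s(G_r(j_0))\le j_0$. Put
\[
n=F_r(j_0),\qquad a=2^n,\qquad\text{so that}\qquad s(a^n)\le j_0 .
\]

\noindent\emph{The construction.} For $t\in\omega$ we define $j_t$ and $d_t$. Writing $k_t=F_{r-t}(j_t)$ and $n_t=\lfloor n/2^{t+3}\rfloor$, we ensure that
\begin{equation}\label{eq:inv}
j_t^2\le j_{t+1}\le k_{t+1}\le k_t\qquad\text{and}\qquad d_t<2^{n_t}.
\end{equation}
Let $M_t$ be the hull of $a,a^{j_0},\dots,a^{j_t},d_0,\dots,d_{t-1}$, and let $M=\bigcup_tM_t$. Each element of $M_t$ is below $a^{Cj_t}$ for some $C\in\omega$, and so below $a^{j_{t+1}}$. Consequently, all of $M$ lies below every $a^{k_t}$, and in particular below $a^{k_0}=a^n$.

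At stage $t$ we know $j_t$ and $M_t$, and we treat one instance $(\varphi,\psi,b)$ over $M_t$. As each $M_t$ is countable, we can arrange that every instance over $M$ is eventually treated.

For $0<x<b$, let $y_x$ be the least $y\in N$ with $\varphi(x,y)\lor\psi(x,y)$, if there is one. If $y_x\le a^i$, call $x$ \emph{positive at level $i$} when $\varphi(x,y_x)$ holds, and \emph{negative at level $i$} otherwise. Declare $0$ positive and $b$ negative at all levels. A point may have no sign, but a sign never changes once it has appeared. Let
\[
\ell(i)=\min\{v-u: u<v\le b,\ u\text{ is positive and }v\text{ is negative at level }i\}.
\]

Put $D=2^{n_t-2}$. For $1\le m\le j_t^2+1$, let $i_m$ be the $m$th iterate of $F_{r-t-1}$ at $j_t$. Then $i_1\ge j_t^2$, and the last $i_m$ is $k_t$. Since $j_t$ is nonstandard, we have $1\le\ell(i)\le b<D^{j_t^2}$ for all $i$. Hence there is $m\le j_t^2$ with $\ell(i_m)<D\,\ell(i_{m+1})$. Set $j_{t+1}=i_m$. Then $k_{t+1}=i_{m+1}$, and
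\begin{equation}\label{eq:slow}
\ell(j_{t+1})<D\,\ell(k_{t+1}).
\end{equation}

Let $(u,v)$ be the leftmost pair attaining $\ell(j_{t+1})$, and put
\[
h=\max\{1,\lfloor (v-u)/D\rfloor\},\qquad x_d=\min\{u+dh,v\}.
\]
We have $x_0=u$ and $x_{2D}=v$. Let $d_t$ be the least $d$ such that $x_d$ is not positive at level $k_{t+1}$. Then $1\le d_t\le 2D$, so \eqref{eq:inv} holds. This ends the stage.

\begin{claim}
$M\vDash\ido$.
\end{claim}
\begin{proof}
Suppose that the instance treated at stage $t$ fails in $M$, and let $X$ be the corresponding set. Since $M$ lies below $a^{k_{t+1}}$, every $x\le b$ in $M$ has a sign at level $k_{t+1}$, and it is positive exactly when $x\in X$.

The points $u$ and $v$ are $\Delta_0$-definable from $a^{j_{t+1}}$ and elements of $M_t$. So $x=x_{d_t-1}$ and $x'=x_{d_t}$ belong to $M$. At level $k_{t+1}$, the point $x$ is positive and $x'$ must be negative. Hence $\ell(k_{t+1})\le x'-x\le h$. By \eqref{eq:slow}, $h>(v-u)/D$, and therefore $h=1$. Thus $x\in X$ and $x+1\notin X$, a contradiction.
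\end{proof}

\begin{claim}
$M\vDash\neg\bso$.
\end{claim}
\begin{proof}
Let $U$ be universal, and let $\theta(x,y)$ be the $\Delta_0$-formula
\[
\exists e,i,j\le n\ \exists d\le\sqrt a\ \big(y=a^i\land j\le i\land x=U(e,\la a,a^j,d\ra,y)\big).
\]
Let $x\in M_t$. Write $j_0,\dots,j_{t-1},d_0,\dots,d_{t-1}$ in consecutive binary fields of a single number $d$. This takes at most $t(\log n+1)+n/4<n/2$ bits. All generators of $M_t$ are rudimentary functions of $\la a,a^{j_t},d\ra$, so $x=g(\la a,a^{j_t},d\ra)$ for some $g\in\CC$. The number $a^{j_{t+1}}$ exceeds every standard power of this argument. Hence $\theta(x,a^{j_{t+1}})$ holds, and $M\vDash\forall x\,\exists y\,\theta(x,y)$.

On the other hand, at most $(n+1)^3(\sqrt a+1)<a$ elements of $N$ satisfy $\exists y\,\theta(x,y)$. So $\exists x<a\,\forall y\le b\,\neg\theta(x,y)$ holds in $N$ for every $b$. For $b\in M$ it holds in $M$, by Lemma~\ref{lem:hull}.
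\end{proof}

Finally, let $x\in M$. Then $x<a^{j_t}\le a^n$ for some $t$. So $s(x)\le j_0$ and $x^{s(x)}\le a^{j_{t+1}}$. By Lemma~\ref{lem:hull}, $x^{s(x)}$ exists in $M$, and $M\vDash T_\CC$. Theorem~\ref{thm:main} is proved.
\end{proof}

\subsection{Consequences}
Taking $s$ constant, we obtain the separation.

\begin{corollary}\label{cor:sep}
$T_{\EE}+\ido\nvdash\bso$.
\end{corollary}

Let $\Pra_{\mathrm b}$ be defined like $\Pra$ in \cite{BFLM}, except that its functionals are generated from the initial functions, $+$, $\times$, and the function arguments by composition and \emph{bounded} recursion. That is, each value in a recursion is truncated at a previously defined function.

\begin{corollary}\label{cor:second}
Over $\Pra_{\mathrm b}$, the scheme $\mathrm{I}\Delta^0_1$ does not imply $\mathrm{B}\Sigma^0_1$. Likewise, $\ido$ does not imply $\bso$ in the language of arithmetic with one set parameter.
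\end{corollary}
\begin{proof}
Take $M\vDash T_{\EE}+\ido+\neg\bso$. Let the second-order part consist of the functions $x\mapsto g(x,p)$ with $g\in\EE$ and $p\in M$. It is closed under the functionals of $\Pra_{\mathrm b}$, whose defining equations become sentences of $T_{\EE}$. Function parameters can be replaced by number parameters, so $\mathrm{I}\Delta^0_1$ holds and $\mathrm{B}\Sigma^0_1$ fails. For the second statement, keep only the set $\{\la x,y\ra:\theta(x,y)\}$, where $\theta$ is a formula for which collection fails.
\end{proof}

\begin{remark}
The use of a function that is not primitive recursive cannot be avoided. By Proposition~\ref{prop:cut}, $\ido+\neg\bso$ interprets $\iso$. Hence Corollary~\ref{cor:second} implies the consistency of $\iso$, and it is provable neither in $\Pra$ nor in $\rca$.
\end{remark}

\section{The ordinary language of arithmetic}\label{sec:pure}

In this section the base is $\RR$, for which no universal function is known. We only have the following weak substitute. Fix finitely many rudimentary functions, and consider open formulae in symbols for them. An \emph{evaluation table} for such a formula at given arguments lists the values of its subterms and subformulae. Being an evaluation table is a single $\Delta_0$ property of the table, the code of the formula, and the arguments. For a fixed formula, the code of the table is polynomially bounded in the arguments.

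\subsection{A hypothesis about bounded search}
Let $\psi(i,p)$ be a $\Delta_0$-formula with no other parameters. We say that $p$ is a \emph{$\psi$-description} of a number $w<2^n$ if, for all $i<n$, $\psi(i,p)$ holds exactly when the $i$th binary digit of $w$ is $1$. The quantifiers of $\psi$ are bounded by polynomials in $i$ and $p$. Thus $p$ is both a piece of advice and a bound on the search.

\begin{definition}
$\hyp$ is the following statement. There is a rudimentary function $W$, with $W(2^n)<2^n$ for all $n$, such that for every $\psi\in\Delta_0$ there is $\varepsilon>0$ for which, for all large $n$, $W(2^n)$ has no $\psi$-description below $2^{\varepsilon n}$.
\end{definition}

The $\Delta_0$ sets form the linear time hierarchy~\cite{Wrathall}. So the failure of $\hyp$ would mean that every computation in this hierarchy on the inputs $2^n$ can, infinitely often, be done in time $o(n)$ with a fixed number of alternations and $o(n)$ bits of advice.

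\begin{theorem}\label{thm:pure}
If $\hyp$ holds, then $T_\RR+\ido\nvdash\bso$. In particular, $\ido\nvdash\bso$.
\end{theorem}

Before the proof, we note that $\hyp$ follows from either of two assumptions of opposite flavour. The second is an exponential-time form of the NP-machine hypothesis studied in~\cite{HitPav}.

\begin{proposition}\label{prop:suff}
Each of the following implies $\hyp$.
\begin{enumerate}
\item The $\Delta_0$ hierarchy collapses: for some $k$, every $\Delta_0$ set is definable with $k$ alternating blocks of bounded quantifiers.
\item There are $\delta>0$ and a set $A$ of binary strings, decidable in logarithmic space and having a member of each length, such that every algorithm running in time $O(2^{\delta n})$ finds a member of length $n$ for only finitely many $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Code each block of quantifiers by one number below $y$, and evaluate the matrix by a table below $y$. This gives a $\Delta_0$-formula $V(e,u,y)$ that agrees with the $k$-block formula $e$ at $u$, provided $y$ exceeds a power of $u+2$ depending on $e$. Applying bounded minimisation to the graphs of functions, we obtain a universal function $U$ for $\RR$.

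Let $W(2^n)$ be the least $w<2^n$ whose sequence of digits differs from $(U(e,\la i,p\ra,2^n))_{i<n}$ for all $e<n$ and $p<2^{n/2}$. It exists for large $n$; let $W$ be $0$ at all other arguments. Given $\psi$, let $e$ be an index of its characteristic function. If $\varepsilon<1/2$ is small and $n$ is large, then $(\la i,p\ra+2)^e\le2^n$ for all $i<n$ and $p<2^{\varepsilon n}$. So no such $p$ describes $W(2^n)$.

(2) By Nepomnja\v{s}\v{c}i\u{\i}'s theorem~\cite{Nep}, sets decidable in logarithmic space are $\Delta_0$. So we can let $W(2^n)$ be the least member of $A$ of length $n$. Given $\psi$, consider the algorithm that tries every $p<2^{\varepsilon n}$, computes the string that $p$ describes, and tests whether it is in $A$. For small $\varepsilon$ it runs in time $O(2^{\delta n})$, and so it succeeds only finitely often.
\end{proof}

We now prove Theorem~\ref{thm:pure}. We will define a decreasing sequence of non-empty sets $B_j$ and a hull that misses their intersection. The sets will be so irregular that satisfying $\ido$ never forces a point into the intersection. Random sets would do, but they must be definable by one formula. We use $W$ to replace the randomness.

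Assume $\hyp$. Let $n\in N$ be a nonstandard power of $2$, and put
\[
a=2^n,\qquad a_j=a^{4^{-j}},\qquad a^\omega=\{x\in N: x<a^c\text{ for some }c\in\omega\}.
\]
\emph{Terms} and \emph{open formulae} are standard, and are built from $0$, $1$, $+$, $\times$, quotient, remainder, integer square root, the function giving the next prime, and $W$. For instance, each $a_j$ with $j\in\omega$ is a term in $a$.

\subsection{Avoiding a sparse set}

\begin{lemma}\label{lem:avoid}
Let $j\in\omega$ and $0<m\in a^\omega$. Let $Y\subseteq[0,m)$ be $\Delta_0$-definable with parameters from $a^\omega$, and suppose that $|Y|/m$ is infinitesimal. Then there are a term $\tau$ and $y<2a_j$ such that $(\tau(a,y)\bmod m)\notin Y$.
\end{lemma}
\begin{proof}
Let $r<2a_j$ be the next prime after $a_j$, and choose a positive $k\in\omega$ with $r^k\ge m$. Let $Y'$ consist of those $(z_0,\dots,z_{k-1})\in\FF_r^k$ for which $(\sum_i z_ir^i\bmod m)\in Y$. Its density is at most $2|Y|/m$, which is infinitesimal. For $\ell\in\omega$, put
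\[
\LL_\ell=\big\{P\in\FF_r[X]:\deg P<\ell\text{ and }(P(y),P'(y),\dots,P^{(k-1)}(y))\in Y'\text{ for all }y\in\FF_r\big\}.
\]
The argument for the following claim comes from the theory of multiplicity codes; see Kopparty~\cite{Kopparty} and Kalev and Ta-Shma~\cite{KT}.

\begin{claim}
$|\LL_\ell|\le r^{2k+1}$ for every $\ell\in\omega$.
\end{claim}
\begin{proof}
Let $D$ be least with $D^k>|Y'|$. Then $D/r$ is infinitesimal, so $k\ell D<r$. By linear algebra, some non-zero $Q\in\FF_r[Z_0,\dots,Z_{k-1}]$ of degree less than $D$ in each variable vanishes on $Y'$. Write $Q[P]$ for $Q(P,P',\dots,P^{(k-1)})$. If $P\in\LL_\ell$, then $Q[P]$ has degree less than $r$ and vanishes on $\FF_r$, so $Q[P]=0$.

Among the non-zero iterated partial derivatives of $Q$, including $Q$ itself, choose $R$ of least total degree with $R[P]=0$. It is not constant. Let $Z_\rho$ be the last variable occurring in $R$, and put $S=\partial R/\partial Z_\rho$. Since $D<r$, we have $S\ne0$, and so $S[P]\neq0$ by minimality. As $\deg S[P]<r$, there is $y_0\in\FF_r$ with $S[P](y_0)\ne0$.

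We show that $P$ is determined by $R$, $y_0$, and the values $P(y_0),\dots,P^{(k-1)}(y_0)$. Suppose that $\tilde P\neq P$ in $\LL_\ell$ has the same data. In powers of $X-y_0$, the lowest term of $\tilde P-P$ is $\gamma(X-y_0)^\mu$ with $\gamma\ne0$ and $k\le\mu<\ell$. By Taylor expansion of $R$, the coefficient of $(X-y_0)^{\mu-\rho}$ in $R[\tilde P]-R[P]$ is
\[
S[P](y_0)\cdot\gamma\cdot\mu(\mu-1)\cdots(\mu-\rho+1)\neq0 .
\]
This contradicts $R[\tilde P]=R[P]=0$. There are at most $D^k\cdot r\cdot r^k$ possible data.
\end{proof}

Identify a polynomial of degree less than $\ell$ with the number below $r^\ell$ whose digits in base $r$ are its coefficients. For $\ell\geq 1$, cut the binary expansion of $w_\ell=W(a^{\ell^2})$ into $4^j\ell$ blocks of equal length. Each block is a number below $a_j^\ell<r^\ell$, and hence a polynomial.

Suppose that, for some $\ell\in\omega$, some block $P$ is not in $\LL_\ell$, and let $y<r$ witness this. The number $\sum_{i<k} P^{(i)}(y)\,r^i$, with each $P^{(i)}(y)$ reduced modulo $r$, is the value of a term at $(a,y)$. This term is as required.

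Suppose instead that, for every $\ell$, all blocks are in $\LL_\ell$. We compress $w_\ell$ by the usual method of taking residues (compare~\cite{BFL}). For a block $P$, the non-zero differences between $P$ and members of $\LL_\ell$ have at most $r^{2k+1}\ell\log r$ prime divisors altogether. There are more primes than this below $r^{2k+2}$. Hence $P$ is singled out in $\LL_\ell$ by one such prime and its residue modulo that prime.

Let $p_\ell$ code these $4^j\ell$ pairs, the numbers $a_j$, $r$, $r^\ell$, and the parameters defining $Y'$. Then $p_\ell<a^{C\ell}$, where $C\in\omega$ does not depend on $\ell$. Membership in $\LL_\ell$ is expressed by one $\Delta_0$-formula in $p_\ell$, the same for all $\ell$. Indeed, evaluating the $k$ derivatives at a point by Horner's rule is witnessed by $k\ell$ residues modulo $r$, and so by a number below $p_\ell^k$. It follows that there is a single $\psi\in\Delta_0$ such that $p_\ell$ is a $\psi$-description of $w_\ell$ for every $\ell$. It finds the block containing position $i$ as the unique member of $\LL_\ell$ with the recorded residue, and reads off the digit.

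Now $w_\ell=W(2^{\ell^2n})$ and $p_\ell<2^{(C/\ell)\ell^2n}$. Let $\varepsilon$ be given by $\hyp$ for $\psi$. By elementarity, the conclusion of $\hyp$ holds in $N$ at every nonstandard length. Taking $\ell>C/\varepsilon$, we reach a contradiction.
\end{proof}

\subsection{A sequence of irregular sets}

\begin{lemma}\label{lem:sets}
There are $\xi<a$ and non-empty sets $[0,a)=B_0\supseteq B_1\supseteq\cdots$, indexed by $\omega$ and each $\Delta_0$-definable from $a$ and $\xi$, with the following properties.
\begin{enumerate}
\item For each $\varphi(x,p)\in\Delta_0$ and $c\in\omega$ there are $j,t\in\omega$ such that, for all $p<a^c$, if $\{x<a:\varphi(x,p)\}$ is contained in $B_j$, then it has fewer than $t$ elements.
\item The hull of $\{a,\xi\}$ is disjoint from $B=\bigcap_{j\in\omega} B_j$.
\item $\bso$ fails in every hull $M\subseteq a^\omega$ that contains $a$ and $\xi$ and is disjoint from $B$.
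\end{enumerate}
\end{lemma}
\begin{proof}
List the pairs in (1) as $(\varphi_j,c_j)$, and the binary rudimentary functions as $g_j$. Let $q<2a$ be the next prime after $a$. At the start of stage $j$ we have:
\begin{itemize}
\item a set $B_j$ that meets each of the $a_j$ consecutive intervals of length $a/a_j$ in $[0,a)$;
\item a multiple $\xi_j$ of $a_{j+2}$, with the promise that $\xi$ will lie in $E_j=[\xi_j,\xi_j+a_{j+2})$.
\end{itemize}
We begin with $B_0=[0,a)$ and $\xi_0=0$.

Put $t=(c_j+1)4^{j+1}$, and identify the numbers below $q^t$ with the polynomials $h\in\FF_q[X]$ of degree less than $t$. Say that $x<a$ \emph{survives} $h$ if the residue $h(x)$ is less than $a/a_{j+1}$. For a random $h$, each point survives with probability between $1/(2a_{j+1})$ and $1/a_{j+1}$, and any $t$ points do so independently. Let $Y$ be the set of those $h$ for which at least one of the following happens.
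\begin{itemize}
\item[(a)] For some $p<a^{c_j}$, the set $\{x<a:\varphi_j(x,p)\}$ has at least $t$ elements, and its least $t$ elements all survive.
\item[(b)] For some $\xi'\in E_j$, the number $g_j(a,\xi')$ is below $a$ and survives.
\item[(c)] One of the $a_{j+1}$ consecutive intervals of length $a/a_{j+1}$ contains no surviving point of $B_j$.
\end{itemize}
The probability of (a) is at most $a^{c_j}a_{j+1}^{-t}=1/a$. That of (b) is at most $a_{j+2}/a_{j+1}$. Each interval in (c) contains at least $a_{j+1}^3$ points of $B_j$. By Chebyshev's inequality, none of them survives with probability at most $2/a_{j+1}^2$. So (c) has probability at most $2/a_{j+1}$.

Thus $Y$ has infinitesimal density, and it is $\Delta_0$-definable over $a^\omega$. Lemma~\ref{lem:avoid} gives $y_j<2a_{j+3}$ and some $h\notin Y$ that is the value of a term at $(a,y_j)$. Surviving this $h$ is expressed by an open formula $\beta_j(x,a,y_j)$. Put
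\[
B_{j+1}=\{x\in B_j:\beta_j(x,a,y_j)\},\qquad \xi_{j+1}=\xi_j+\la\ulcorner\beta_j\urcorner,y_j\ra\cdot a_{j+3}.
\]
The pair is less than $a_{j+3}^3$, so $E_{j+1}\subseteq E_j$. As (c) does not happen, the construction can continue.

By saturation, there is $\xi\in\bigcap_jE_j$. For every $j\in\omega$,
\begin{equation}\label{eq:digit}
\la\ulcorner\beta_j\urcorner,y_j\ra=\lfloor(\xi\bmod a_{j+2})/a_{j+3}\rfloor .
\end{equation}
Hence each $B_j$ is $\Delta_0$-definable from $a$ and $\xi$. Properties (1) and (2) hold because (a) and (b) were avoided.

For (3), let $\theta(x,z)$ say that, for some $j$ with $a^j\le z$, an evaluation table below $z$ shows $\beta_j(x,a,y_j)$ to be false. Here $\beta_j$ and $y_j$ are read from $\xi$ by \eqref{eq:digit}, so $\theta$ is a single $\Delta_0$-formula. Each $x<a$ in $M$ is outside some $B_j$, so it satisfies $\theta(x,a^c)$ for a large enough $c\in\omega$. Given $b\in M$, choose $j\in\omega$ with $a^j>b$. The least element of $B_j$ belongs to $M$ and has no witness $z\le b$. So collection fails for $\theta$.
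\end{proof}

\subsection{Building the model}
Fix $\xi$, the sets $B_j$, and $B$ as in Lemma~\ref{lem:sets}. Call a hull \emph{good} if it is countable, is contained in $a^\omega$, contains $a$ and $\xi$, and is disjoint from $B$. Every good hull is cofinal in $a^\omega$, so $\Sigma_1$-formulae are absolute between good hulls.

\begin{lemma}\label{lem:step}
Suppose that $(\varphi,\psi,b)$ fails in a good hull $K$. Then some good hull extending $K$ contains a point $c$ such that no $y\in a^\omega$ satisfies $\varphi(c,y)\lor\psi(c,y)$.
\end{lemma}
\begin{proof}
Let $X\subseteq K$ be defined by $\exists y\,\varphi$. Put $u_0=0$ and $v_0=b$. For $i\in\omega$, let $v_{i+1}$ be the least $x\in(u_i,v_i]$ such that $x=v_i$ or $\exists y\le a^i\,\psi(x,y)$. Let $u_{i+1}$ be the greatest $x\in[u_i,v_{i+1})$ such that $x=u_i$ or $\exists y\le a^i\,\varphi(x,y)$. All these points are in $K$, with $u_i\in X$ and $v_i\notin X$. Since $X$ is closed under successor, the open intervals $J_i=(u_i,v_i)$ of $N$ are non-empty. They decrease, and no point of $J_{i+1}$ has a witness $y\le a^i$ of either kind. It suffices to find $c\in\bigcap_iJ_i$ such that the hull of $K\cup\{c\}$ misses $B$.

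Call a set $C\subseteq[0,b]$ \emph{large} if it is $\Delta_0$-definable over $K$ and meets every $J_i$. Let $C$ be large, and let $g$ be a unary rudimentary function with parameters from $K$. We claim that $\{c\in C: g(c)\notin B_j\}$ is large for some $j\in\omega$.

Suppose not, and put $Z_i=g(C\cap J_i)$. These sets are non-empty and decreasing, and every $B_j$ contains one of them. They are all defined by one $\Delta_0$-formula, in which only the parameters $u_i,v_i\le b$ vary. By Lemma~\ref{lem:sets}(1), some $Z_i$ has standard finite size. So the sequence is eventually constant, and its final value is contained in $B$. The least element of that set belongs to $K$, which contradicts the goodness of $K$.

Starting from $[0,b]$, apply the claim to each of the countably many $g$ in turn. We obtain a decreasing sequence of large sets. By saturation, some $c$ lies in all of them and in every $J_i$. Each element of the hull of $K\cup\{c\}$ has the form $g(c)$, and so it is not in $B$.
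\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
The hull $K_0$ of $\{a,\xi\}$ is good. Build a chain $K_0\subseteq K_1\subseteq\cdots$ of good hulls. At stage $t$, consider one instance over $K_t$, and apply Lemma~\ref{lem:step} if it fails in $K_t$. Arrange that every instance over $M=\bigcup_tK_t$ is considered. Then $M$ is a good hull, so $M\vDash T_\RR+\neg\bso$.

Suppose that an instance fails in $M$. By absoluteness, it failed in $K_t$ at the stage $t$ when it was considered. Then $M$ contains a point satisfying neither $\exists y\,\varphi$ nor $\exists y\,\psi$. But these formulae are complementary in $M$, a contradiction. Hence $M\vDash\ido$.
\end{proof}

\subsection{Is a lower bound necessary?}
The conclusion of Theorem~\ref{thm:pure} itself rules out a speed-up of the linear time hierarchy.

\begin{proposition}\label{prop:converse}
Suppose that for every $\varphi(x,z)\in\Delta_0$ there are $\psi\in\Delta_0$ and a rudimentary $s$ with a primitive recursively bounded inverse such that, in $\omega$,
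\[
\varphi(x,a^i)\leftrightarrow\psi(x,i,a)\qquad\text{whenever }x<a\text{ and }i\le s(a).
\]
Then $T_\RR+\ido\vdash\bso$.
\end{proposition}
\begin{proof}
Let $M\vDash T_\RR+\ido$, and suppose that collection fails for $\theta(x,y,p)$ on $[0,b)$. Take $a>\la b,p\ra$. Collection also fails on $[0,a)$; define $I$ as in Proposition~\ref{prop:cut}. Let $\varphi(\la x,p\ra,z)$ be $\forall y\le z\,\neg\theta(x,y,p)$, and take the corresponding $\psi$ and $s$. The displayed equivalence belongs to $T_\RR$, and $I\subseteq[0,s(a))$ by Corollary~\ref{cor:cut}. Hence every $i\in I$ satisfies
\[
\exists x<b\ \forall i'\le i\ \psi(\la x,p\ra,i',a).
\]
By $\Delta_0$-overspill, so does some $i\notin I$. The powers $a^{i'}$ with $i'\in I$ are cofinal in $M$, so the resulting $x$ has no witness for $\theta$. This is a contradiction.
\end{proof}

For example, the assumption holds if each level of bounded alternation in time $O(n\log^*n)$ is contained in the linear time hierarchy. Paul, Pippenger, Szemer\'edi, and Trotter~\cite{PPST} proved a speed-up of this size for deterministic time. We do not know how to exclude it for the higher levels.

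\section{Further open questions}\label{sec:que}

\begin{question}
Can $\ido\nvdash\bso$ be proved in the ordinary language of arithmetic with no hypothesis?
\end{question}
\noindent By Proposition~\ref{prop:converse}, a proof must either give a lower bound in complexity theory or use a model of a false $\Sigma_1$ sentence.

\begin{question}
Is $T_\RR+\ido\vdash\bso$ equivalent to a natural statement about the linear time hierarchy?
\end{question}
\noindent It follows from the uniform speed-up of Proposition~\ref{prop:converse}, and it implies the infinitely-often speed-up with advice expressed by $\neg\hyp$.

\begin{question}
Does Theorem~\ref{thm:main} hold for $\CC=\RR$ under $\hyp$ alone?
\end{question}
\noindent It does if the $\Delta_0$ hierarchy collapses, since then $\RR$ has a universal function.

\end{document}
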